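\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Optimal extrapolation of decoupling]{Optimal extrapolation of vector-valued decoupling and the Burkholder-Davis-Gundy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a \mbox{(quasi-)}Banach space and let $D_p(X)$ be the least constant such that
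\[
\Big\|\sum_{k=1}^n d_k\Big\|_p\le D_p(X)\Big\|\sum_{k=1}^n e_k\Big\|_p
\]
whenever $(e_k)$ is a decoupled tangent sequence of an adapted $X$-valued sequence $(d_k)$. Cox and Veraar proved that $D_p(X)$ is finite for all $p$ once it is finite for one, and asked whether it then stays bounded as $p\to\infty$. We show that it does. For Banach spaces and $1\le p,q<\infty$ we prove
\[
D_q(X)\le C\Big(1+\frac{p}{q+\log(1+p)}\Big)D_p(X),
\]
which is optimal, up to the universal constant $C$, for every pair $(p,q)$.

We also show that it suffices to assume the decoupling inequality for Paley-Walsh martingales. This answers a question of Cox and Geiss, and identifies the Banach spaces satisfying the inequality with the \umd$^-$ spaces.

Finally, the upper Burkholder-Davis-Gundy inequality for $X$-valued stochastic integrals holds in exactly these spaces, and its constant has the optimal order $\sqrt p$.
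\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the constants in the decoupling inequality for a \mbox{(quasi-)}Banach space $X\neq\{0\}$, and the hypothesis needed to obtain that inequality. We start with the terminology. Let $(d_n)_{n\ge1}$ be an $X$-valued sequence adapted to a filtration $(\F_n)_{n\ge0}$ with $\F_0$ trivial. A sequence $(e_n)_{n\ge1}$ is a \emph{decoupled tangent sequence} of $(d_n)_{n\geq1}$ if its terms are conditionally independent given $\F_\infty=\sigma(\F_n:n\ge1)$ and
\[
\mathcal L(e_n\,|\,\F_\infty)=\mathcal L(d_n\,|\,\F_{n-1}),\qquad n\ge1 .
\]
The notion is due to Kwapie\'n and Woyczy\'nski; see \cite{dlPG,KW}. Throughout, $f_n=\sum_{k\le n}d_k$ and $g_n=\sum_{k\le n}e_k$.

\begin{example}\label{ex:PW}
Let $(\eta_n)$ and $(\eta_n')$ be independent Rademacher sequences, and let $v_n$ be an $X$-valued function of $\eta_1,\dots,\eta_{n-1}$. If $d_n=\eta_nv_n$, then $f$ is called a \emph{Paley-Walsh martingale}, and one can take $e_n=\eta_n'v_n$.
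\end{example}

\begin{defn}
For $p\in(0,\infty)$ let $D_p(X)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{decoup}
\|f_n\|_p\le D_p(X)\|g_n\|_p,\qquad n\ge1,
\end{equation}
for all adapted sequences in $L^p(\Omega;X)$ on all filtered probability spaces. Let $\Delta_p(X)\in[1,D_p(X)]$ be the least constant in \eqref{decoup} for Paley-Walsh martingales.
\end{defn}

The main theorem of Cox and Veraar \cite[Theorem 4.1]{CV} says that finiteness of $D_p(X)$ does not depend on $p$. When it holds, $X$ is said to \emph{satisfy the decoupling inequality}. Examples are the \umd{} spaces and the spaces $L^p$ with $0<p\le1$; see \cite{CV07,CV}.

\subsection*{Dependence of the constant on the exponent}
Hitczenko \cite{Hi} proved that $D_\R:=\sup_{p\ge1}D_p(\R)$ is finite, and \cite[Corollary 4.9]{CV} extends this to Hilbert spaces. For a general Banach space and $p\geq1$, the estimate stated in \cite[Theorem 4.1]{CV} is
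\[
D_q(X)\le e\,2^{\frac3p+\frac pq+7+\frac7q}\,\tfrac qp\,D_p(X).
\]
Linear growth in $q$ also follows from the extrapolation theory of Geiss \cite{Ge}. Whether the growth can be removed is posed as an open problem in \cite{CV}, and we know of no later improvement. Put
\[
\Lambda(p,q):=1+\frac{p}{q+\log(1+p)} .
\]
In Theorem \ref{t:main} we prove that, with a universal constant $C$,
\begin{equation}\label{intro:main}
D_q(X)\le C\,\Lambda(p,q)\,D_p(X),\qquad 1\le p,q<\infty ,
\end{equation}
for every Banach space $X$. Since $\Lambda(p,q)\le2$ for $q\ge p$, this solves the problem. Like the theorem of Cox and Veraar, ours covers quasi-Banach spaces, exponents below $1$, maximal functions and moderate functions in place of powers. Proposition \ref{p:sharp} shows that \eqref{intro:main} is optimal for every pair $(p,q)$.

The new point in the proof is that \eqref{decoup} may be applied under any probability measure. We tilt the measure in favour of a rare event. The decoupled sequence is then tilted by a conditional product measure, and H\"older's inequality controls the cost. The passage from the resulting tail bound to moments follows the scheme of \cite{Bu,Hi,HM96,CV}.

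\subsection*{Related decoupling inequalities}
A Banach space has Garling's \umd$^-$ \emph{property} \cite{Ga} if for some $p\in[1,\infty)$ there is a constant $\beta_p^-$ such that
\begin{equation}\label{umdminus}
\Big\|\sum_{n=1}^Nd_n\Big\|_p\le\beta_p^-\Big\|\sum_{n=1}^N\eps_nd_n\Big\|_p
\end{equation}
for all $L^p$-martingale difference sequences, where $(\eps_n)$ is an independent Rademacher sequence. On Paley-Walsh martingales \eqref{decoup} and \eqref{umdminus} coincide. The \umd{} property can be tested on these martingales, but the blocking argument behind this fact does not apply to the one-sided inequalities. Cox and Geiss \cite[Section 1, (P2)]{CG} ask whether $\Delta_p(X)<\infty$ implies $D_p(X)<\infty$.

Theorem \ref{t:PW} gives a positive answer, and shows that the decoupling inequality is equivalent to \umd$^-$. Our bound is $D_p(X)\le(2\Delta)^{c\Delta^2}$, where $\Delta=\Delta_p(X)$. Example \ref{ex:exp} shows that for $p=1$ a loss of order $e^{c\Delta^2}$ is unavoidable. We do not know whether the remaining factor $\log\Delta$ in the exponent is needed.

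\subsection*{Stochastic integrals}
The upper Burkholder-Davis-Gundy inequality bounds the $p$th moment of an $X$-valued stochastic integral by that of the $\gamma$-radonifying norm of the integrand \cite{NVW}. Under the decoupling inequality, \cite[Theorem 5.4]{CV} gives a constant of order $p$. The order $\sqrt p$ is left open in \cite[Remark 5.5]{CV}, even for $X=L^q$ with $q\ne2$. Seidler \cite{Se} obtained it in $2$-smooth spaces, but with a larger norm of the integrand. Theorem \ref{t:bdg} gives the order $\sqrt p$ in every Banach space in which the inequality holds at all. Moreover, the factor $\sqrt p$ multiplies only the weak variance of the integrand.

\section{Preliminaries on random sequences}\label{s:pre}

From now on $X$ is \emph{$r$-normed} for some $r\in(0,1]$, that is, $\|x+y\|^r\le\|x\|^r+\|y\|^r$. By the Aoki-Rolewicz theorem every quasi-Banach space has an equivalent quasi-norm of this kind, and Banach spaces correspond to $r=1$. We often use that $\|x+y\|\le2^{1/r}\max\{\|x\|,\|y\|\}$. Random variables are separably valued. Sequences have a finite length $N$, and we write $\xi_n^*=\max_{k\le n}\|\xi_k\|$, $\xi_0^*=0$ and $\xi^*=\xi_N^*$.

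For $q>0$ let $F_q$ be the class of continuous non-decreasing functions $\Phi:\R_+\to\R_+$ with $\Phi(0)=0$ and $\Phi(st)\le s^q\Phi(t)$ for $s\ge1$ and $t\geq 0$.

Let $U=(U_n)$ be a sequence of independent random variables and let $U'$ be an independent copy of it. For measurable $X$-valued functions $h_n$, the formulas
\begin{equation}\label{model}
d_n=h_n(U_1,\dots,U_{n-1},U_n),\qquad e_n=h_n(U_1,\dots,U_{n-1},U_n')
\end{equation}
define a sequence adapted to $\F_n=\sigma(U_1,\dots,U_n)$ and a decoupled tangent sequence of it. We write $\E'$ and $\P'$ for integration over $U'$ alone. The next lemma is well known (compare \cite{MS}), and allows us to assume \eqref{model} whenever convenient.

\begin{lemma}\label{l:model}
An adapted sequence and a decoupled tangent sequence of it have the same joint law as a pair \eqref{model} with $U_n$ uniform on $[0,1]$. The passage to this pair preserves conditional symmetry and the martingale difference property.
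\end{lemma}

\begin{proof}
We may assume that $X$ is separable. Let $\mu_n$ be a regular version of $\mathcal L(d_n\,|\,\F_{n-1})$, let $\mu_{N+1}$ be constant, and put $Y_n=(d_n,\mu_{n+1})$. By the randomization lemma \cite[Lemma 3.22]{Ka}, the law of $(Y_n)$ can be realized by a recursion $Y_n=H_n(Y_1,\dots,Y_{n-1},U_n)$. The conditional law of $d_n$ given $U_1,\dots,U_{n-1}$ is then its conditional law given $Y_1,\dots,Y_{n-1}$, which is $\mu_n$. In both realizations the conditional law of $(e_n)$ given $(Y_n)$ is $\mu_1\otimes\dots\otimes\mu_N$.
\end{proof}

We quote two facts from \cite[Lemmas 2.2 and 2.6]{CV}. For all $t>0$,
\begin{equation}\label{dstar}
\P(d^*>t)\le2\P(e^*>t).
\end{equation}
If each $d_n$ is conditionally symmetric given $\F_{n-1}$, then L\'evy's inequality gives
\begin{equation}\label{levy}
\P(g^*>t)\le2\P\big(\|g_N\|>2^{1-1/r}t\big).
\end{equation}

The factor $\Lambda(p,q)$ comes from the following inequality of Hoffmann-J{\o}rgensen type. For Banach spaces, estimates of this kind are due to Klass and Nowicki \cite{KN} and to Hitczenko and Montgomery-Smith \cite{HM01}. We include a proof that works for all $r$.

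\begin{lemma}\label{l:HJ}
Let $p,q>0$ and $m=1+p+q$. Let $\xi_1,\dots,\xi_N$ be independent $X$-valued random variables and put $R=\max_{i\le j}\|\xi_i+\dots+\xi_j\|$. If $\|\xi_n\|\le a$ for all $n$ and $\P(R>a)\le e^{-q}/8$, then
\[
\|R\|_m\le\big(32\Lambda(p,q)/r\big)^{1/r}a .
\]
\end{lemma}

\begin{proof}
We may take $a=1$. For an interval $I\subseteq\{1,\dots,N\}$ define $R_I$ like $R$, using only indices in $I$, and put $\pi(I)=\P(R_I>1)$. Run through $I$ from left to right, and make a cut as soon as the piece $J$ begun after the previous cut has $R_J>1$. Let $G_I$ be the number of cuts. By independence, $\P(G_I\ge j)\le\pi(I)^j$. The interval $I$ consists of $G_I$ single points and $G_I+1$ possibly empty intervals $J$ with $R_J\le1$. Hence $R_I^r\le2G_I+1$.

Put $b=e^{-q}/8$, $\ell=q+\log(1+m)$ and $k=\lceil m/\ell\rceil$. Now run through $\{1,\dots,N\}$, this time cutting as soon as the current piece has $\pi(J)>2b/k$. If there were $k$ cuts, independence would give
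\[
1-b\le\P(R\le1)\le(1-2b/k)^k\le e^{-2b},
\]
which is false. So $\{1,\dots,N\}$ splits into fewer than $k$ points and at most $k$ deterministic intervals $I_i$ with $\pi(I_i)\le2b/k$. With $G=\sum_iG_{I_i}$ we obtain
\[
R^r\le2k+2G\le4k+2(G-k)_+ .
\]

Let $y=k/(4b)=2ke^q$. The $G_{I_i}$ are independent and $\E y^{G_{I_i}}\le\sum_{j\ge0}2^{-j}=2$, so $\E y^{G-k}\le(2/y)^k\le1$. Since $x^s\le(s/\log y)^sy^x$ for $x\ge0$ and $s>0$, it follows that $\|(G-k)_+\|_{m/r}\le m/(r\log y)$. From $1+m\le2k\ell$ we get $\ell\le\log y+\log\ell\le\log y+\ell/2$, and therefore $m/\log y\le2k$. Thus $\|R^r\|_{m/r}\le8k/r$. Finally,
\[
k\le2+\frac1{\log2}+\frac p{q+\log(1+p)}\le4\Lambda(p,q).\qedhere
\]
\end{proof}

For $\varrho=\min\{r,p\}$ the space $L^p(\Omega;X)$ is $\varrho$-normed. This yields the usual contraction principle.

\begin{lemma}\label{l:contr}
Let $x_n\in L^p(\Omega;X)$, let $t_n$ be $[-1,1]$-valued random variables, and let $(\eps_n)$ be a Rademacher sequence independent of $(t_n,x_n)_{n}$. Then
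\[
\Big\|\sum_n\eps_nt_nx_n\Big\|_p\le(2^\varrho-1)^{-1/\varrho}\Big\|\sum_n\eps_nx_n\Big\|_p .
\]
\end{lemma}

\begin{proof}
Write $t_n=\sum_{j\ge1}2^{-j}s_{n,j}$ with $s_{n,j}=\pm1$. For each $j$, the sum $\sum_n\eps_ns_{n,j}x_n$ has the same law as $\sum_n\eps_nx_n$. Now apply the $\varrho$-triangle inequality.
\end{proof}

\section{Change of measure and extrapolation}\label{s:extra}

In this section we fix $p\in(0,\infty)$, assume that $D:=D_p(X)<\infty$, and work with a pair \eqref{model}. In this section and the next, $c\geq1$ denotes a constant which depends only on $r$ and may change from line to line.

The following lemma is the key step. The decay in it improves with $m$, while the threshold $4^{1/p}D$ does not depend on $m$. The process $(C_n)$ in the proof is the multiplicative form of the Hellinger process; see \cite[Chapter IV]{JS}.

\begin{lemma}\label{l:tilt}
Let $m>p$. If the $d_n$ are bounded and $\E'(g^*)^m\le1$ almost surely, then
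\[
\P(f^*>t)\le\big(4^{1/p}D/t\big)^{m/2},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Replacing $d_n$ by $\one_{\{f_{n-1}^*\le t\}}d_n$ preserves the hypotheses. So it suffices to estimate the probability of $A=\{\|f_N\|>t\}$, which we may assume to be positive. Put
\[
\theta=1-\frac pm,\qquad b=\tfrac12\P(A)^{1-\theta}.
\]

Let $Z_n=\P(A\,|\,\F_n)/\P(A)$, defined by integrating out $U_{n+1},\dots,U_N$. Put $z_n=Z_n/Z_{n-1}$ if $Z_{n-1}>0$, and $z_n=1$ otherwise. Then $z_1\cdots z_N=Z_N=\one_A/\P(A)$ almost surely. Let $z_n'$ be obtained from $z_n$ by replacing $U_n$ with $U_n'$. Then $\E'z_n'=1$, and
\[
c_n:=\E'(z_n')^\theta=\E(z_n^\theta\,|\,\F_{n-1})\in(0,1].
\]
Hence $C_n:=c_1\cdots c_n$, with $C_0=1$, is predictable and non-increasing. Define a probability measure $\Q$ by
\[
\frac{d\Q}{d\P}=\prod_{n=1}^N\frac{z_n^\theta}{c_n}\cdot\prod_{n=1}^N\frac{(z_n')^\theta}{c_n}.
\]
Under $\Q$, the variable $U_n$ has conditional density $z_n^\theta/c_n$ given $\F_{n-1}$. Given $U$, the $U_n'$ are independent and have these same densities. Thus $(e_n)$ is a decoupled tangent sequence of $(d_n)$ under $\Q$ as well.

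Let $\tau$ be the largest $n\le N$ with $C_n\ge b$. Since $\{\tau\ge n\}=\{C_n\ge b\}\in\F_{n-1}$, we may apply \eqref{decoup} under $\Q$ to $(\one_{\{\tau\ge n\}}d_n)$. This gives
\begin{equation}\label{tilt1}
t^p\,\Q(A\cap\{\tau=N\})\le\E_\Q\|f_\tau\|^p\le D^p\,\E_\Q\|g_\tau\|^p .
\end{equation}
The index $\tau$ is a function of $U$, and $\E'(z_1'\cdots z_\tau')=1$. By H\"older's inequality,
\[
\E_\Q\big(\|g_\tau\|^p\,\big|\,U\big)=C_\tau^{-1}\,\E'\big[(z_1'\cdots z_\tau')^\theta\|g_\tau\|^p\big]\le b^{-1}\big(\E'\|g_\tau\|^m\big)^{p/m}\le b^{-1}.
\]
On the other hand, the density of $\Q$ on $\F_N$ is $Z_N^\theta/C_N$, and it vanishes outside $A$. Since $C_N\le1$,
\[
\Q(A\cap\{\tau=N\})\ge\E\big[Z_N^\theta\one_{\{C_N\ge b\}}\big]\ge\E Z_N^\theta-b\,\E\big[Z_N^\theta/C_N\big]=2b-b=b .
\]
Inserting both estimates in \eqref{tilt1} we find $b^2\le(D/t)^p$. This says that $\P(A)^{2p/m}\le4(D/t)^p$.
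\end{proof}

Next we combine this tail bound with Burkholder's good-$\lambda$ method \cite{Bu}.

\begin{prop}\label{p:pred}
Let $q\in(0,\infty)$ and $\Phi\in F_q$. Suppose that $\|d_n\|\le w_n$ everywhere, where $(w_n)$ is predictable and non-decreasing. Then
\[
\E\Phi(f^*)\le c^{q+1}\big(16^{1/p}\Lambda(p,q)^{1/r}D\big)^q\,\E\big[\Phi(g^*)+\Phi(w_N)\big].
\]
\end{prop}

\begin{proof}
The functions $\Phi(\min\{\cdot,s\})$ belong to $F_q$, so by monotone convergence we may assume that $\Phi$ is bounded. Put
\[
m=1+p+q,\qquad\beta=3^{1/r},\qquad\delta=\big(16^{1/p}18^{1/r}D\big)^{-1}\le1 .
\]
The sequence $V_n=\max\{w_n,(\E'(g_n^*)^m)^{1/m}\}$ is predictable and non-decreasing. We claim that
\begin{equation}\label{goodlambda}
\P(f^*>\beta\lambda,\ V_N\le\delta\lambda)\le\tfrac12\beta^{-q}\,\P(f^*>\lambda),\qquad\lambda>0 .
\end{equation}

Let $\tau=\inf\{n:\|f_n\|>\lambda\}$ and $\hat d_n=\one_{\{\tau<n\}}\one_{\{V_n\le\delta\lambda\}}d_n$. Denote the corresponding sums by $\hat f$ and $\hat g$. On the event on the left of \eqref{goodlambda} we have $\|f_\tau\|^r\le2\lambda^r$ and $(f^*)^r>3\lambda^r$, and hence $\hat f^*>\lambda$. If $\sigma$ is the number of indices $n$ with $V_n\le\delta\lambda$, then $\hat g_n=g_{n\wedge\sigma}-g_{n\wedge\sigma\wedge\tau}$. Therefore
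\[
\|\hat d_n\|\le\delta\lambda,\qquad\big(\E'(\hat g^*)^m\big)^{1/m}\le2^{1/r}\delta\lambda .
\]
On $\{\tau=k\}$ we fix $U_1,\dots,U_k$ and apply Lemma \ref{l:tilt} in the remaining variables. After rescaling, this gives
\[
\P(\hat f^*>\lambda\,|\,\F_k)\le\big(4^{1/p}2^{1/r}D\delta\big)^{m/2}=2^{-m/p}\beta^{-m}\le\tfrac12\beta^{-q}
\]
on that set. Summing over $k$ proves \eqref{goodlambda}.

Integrating \eqref{goodlambda} with respect to $d\Phi(\lambda)$ we obtain
\[
\E\Phi(f^*)\le\beta^q\E\Phi(f^*/\beta)\le\tfrac12\E\Phi(f^*)+\beta^q\E\Phi(V_N/\delta),
\]
so that
\begin{equation}\label{fV}
\E\Phi(f^*)\le2(\beta/\delta)^q\,\E\Phi(V_N).
\end{equation}

It remains to estimate $V_N$. Let $R=\max_{i\le j}\|e_i+\dots+e_j\|$ and note that $g^*\le R\le2^{1/r}g^*$. For fixed $U$, let $a\ge0$ be the least number with $\P'(R>a)\le e^{-q}/8$. Then $\P'(R\ge a)\ge e^{-q}/8$, which implies
\[
\Phi(a)\le8e^q\,\E'\Phi(R)\le8e^q2^{q/r}\,\E'\Phi(g^*).
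\]
Since $\|e_n\|\le w_N$, Lemma \ref{l:HJ} applied for fixed $U$ yields
\[
V_N\le\big(32\Lambda(p,q)/r\big)^{1/r}\max\{a,w_N\}.
\]
The last two estimates and \eqref{fV} complete the proof.
\end{proof}

\section{The optimal dependence on the exponent}\label{s:main}

\begin{thm}\label{t:main}
Let $X$ be an $r$-normed quasi-Banach space, let $p,q\in(0,\infty)$, and suppose that $D_p(X)<\infty$. Then for every $\Phi\in F_q$ and every adapted $X$-valued sequence,
\begin{equation}\label{mainPhi}
\E\Phi(\|f_n\|)\le K\,\E\Phi(\|g_n\|)\quad\text{and}\quad\E\Phi(f_n^*)\le K\,\E\Phi(g_n^*),\qquad n\ge1,
\end{equation}
where, with $c$ depending only on $r$,
\[
K=c^{q+1}\big(16^{1/p}\Lambda(p,q)^{1/r}D_p(X)\big)^q .
\]
If the $d_n$ are conditionally symmetric, then also $\E\Phi(f_n^*)\le K\,\E\Phi(\|g_n\|)$. In particular,
\begin{equation}\label{mainD}
D_q(X)\le c^{1+1/q}\,16^{1/p}\,\Lambda(p,q)^{1/r}\,D_p(X),
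\end{equation}
and \eqref{intro:main} holds for all Banach spaces.
\end{thm}

\begin{proof}
We take $n=N$ and assume \eqref{model}.

\emph{Step 1.} Suppose that the $d_n$ are conditionally symmetric. We use the Davis decomposition \cite{Da}: with $w_n=2d_{n-1}^*$, put
\[
d_n^\flat=d_n\one_{\{\|d_n\|\le w_n\}},\qquad e_n^\flat=e_n\one_{\{\|e_n\|\le w_n\}},
\]
and $d_n^\sharp=d_n-d_n^\flat$, $e_n^\sharp=e_n-e_n^\flat$. Each non-zero $\|d_n^\sharp\|$ is more than twice the preceding one. Hence $\sum_n\|d_n^\sharp\|^r\le(1-2^{-r})^{-1}(d^*)^r$, and $f^*\le c\max\{(f^\flat)^*,d^*\}$. The pair $(d^\flat,e^\flat)$ is of the form \eqref{model}, so Proposition \ref{p:pred} gives
\[
\E\Phi(f^*)\le c^{q+1}\big(16^{1/p}\Lambda(p,q)^{1/r}D_p(X)\big)^q\,\E\big[\Phi((g^\flat)^*)+\Phi(d^*)\big].
\]
Given $U$, the $e_n$ are independent and symmetric. Thus $(e_n^\flat-e_n^\sharp)_n$ has the same law as $(e_n)_n$. From $2g^\flat=g+(g^\flat-g^\sharp)$ we get
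\[
\E\Phi((g^\flat)^*)\le2\E\Phi(2^{1/r}g^*).
\]
By \eqref{dstar} and $e^*\le2^{1/r}g^*$, the same bound holds for $\E\Phi(d^*)$. An application of \eqref{levy} now gives $\E\Phi(f^*)\le K\,\E\Phi(\|g_N\|)$.

\emph{Step 2.} In general, $(d_n-e_n)$ is a conditionally symmetric sequence of the form \eqref{model} in the variables $(U_n,U_n')$. Its decoupled sum is $g^{(1)}-g^{(2)}$, where $g^{(1)}$ and $g^{(2)}$ both have the law of $g$. By Step 1,
\[
\E\Phi\big((f-g)^*\big)\le K\,\E\Phi\big(\|g_N^{(1)}-g_N^{(2)}\|\big)\le2^{1+q/r}K\,\E\Phi(\|g_N\|).
\]
Writing $f=(f-g)+g$ and enlarging $c$, we obtain both inequalities in \eqref{mainPhi}. The choice $\Phi(t)=t^q$ gives \eqref{mainD}.
\end{proof}

Since $\Lambda(p,q)\le2$ for $q\ge p$, Hitczenko's theorem extends to every space in which it makes sense.

\begin{corol}\label{c:uniform}
If a quasi-Banach space $X$ satisfies the decoupling inequality, then $\sup_{q\ge p}D_q(X)<\infty$ for all $p>0$. For Banach spaces and $p\ge1$ one has $\sup_{q\ge p}D_q(X)\le CD_p(X)$ with a universal constant $C$.
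\end{corol}

We now show that the factor $\Lambda(p,q)$ in \eqref{intro:main} cannot be improved. For $r<1$ we make no claim about the optimality of the power $1/r$ in \eqref{mainD}. Tree examples similar to the one below occur in the study of adaptivity gaps; compare \cite{GNS}.

\begin{prop}\label{p:sharp}
Let $1\le p,q<\infty$ and $d=\lfloor2^p\rfloor$. Then
\[
D_p(\ell^\infty_d)\le2D_\R\qquad\text{and}\qquad D_q(\ell^\infty_d)\ge\Lambda(p,q)/13 .
\]
Consequently $D_q(\ell^\infty_d)$ is comparable to $\Lambda(\log_2d,q)$, with universal constants, for all $q\ge1$ and $d\ge2$.
\end{prop}

\begin{proof}
The first estimate holds because $p\geq\log_2d$; see \cite[Corollary 4.11]{CV}. For the second, let $k=\lfloor(\Lambda(p,q)-1)/3\rfloor$. As $\Lambda(p,q)<3k+4$ and $D_q\ge1$, it suffices to show that $D_q(\ell_d^\infty)\ge k/e$ when $k\ge1$.

Put $M=\lceil ke^q\rceil$. Since $k\le p$ and $q\geq1$, we have $\log_2M\le3(q+\log(1+p))$, and so $M^k\le d$. We may therefore work in the space $\ell^\infty$ over the words of length $k$ in the alphabet $\{1,\dots,M\}$. Let $U_1,\dots,U_k$ be uniform on this alphabet, and let $d_n$ be the indicator of the words that begin with $U_1,\dots,U_n$. Then $\|f_k\|=k$.

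If $U_n'\ne U_n$, then $e_n$ is supported on words that first differ from $U$ in position $n$. These supports are disjoint, so
\[
\|g_k\|\le1+J,\qquad J:=\#\{n:U_n'=U_n\}.
\]
Hence $\E\|g_k\|^q\le\E e^{qJ}\le(1+e^q/M)^k\le e$, as required. The last assertion follows by taking $p=\log_2d$ here and in \eqref{intro:main}.
\end{proof}

\section{Reduction to Paley-Walsh martingales}\label{s:PW}

In this section we fix $p\in(0,\infty)$ and $\varrho=\min\{r,p\}$, and assume that $\Delta:=\Delta_p(X)<\infty$. The constant $c$ may now depend on $r$ and $p$. By Fubini's theorem, the inequality
\begin{equation}\label{PW}
\Big\|\sum_j\eta_jv_j\Big\|_p\le\Delta\Big\|\sum_j\eta_j'v_j\Big\|_p
\end{equation}
remains valid if $v_j$ depends on $\eta_1,\dots,\eta_{j-1}$ and on further random variables independent of $(\eta,\eta')$. The letter $\eps$ always denotes an additional independent Rademacher sequence.

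\begin{thm}\label{t:PW}
Let $X$ be an $r$-normed quasi-Banach space with $\Delta=\Delta_p(X)<\infty$, and put $B=(2\Delta)^{c\Delta^2}$ for a suitable $c=c(r,p)$.
\begin{enumerate}
\item For every adapted sequence $(d_n)$ in $L^p(\Omega;X)$,
\[
B^{-1}\Big\|\sum_n\eps_ne_n\Big\|_p\le\Big\|\sum_n\eps_nd_n\Big\|_p\le B\Big\|\sum_n\eps_ne_n\Big\|_p .
\]
\item $D_p(X)\le B$.
\item If $X$ is a Banach space and $p\ge1$, then \eqref{umdminus} holds with $\beta_p^-\le B$.
\end{enumerate}
\end{thm}

The idea is to bet $L$ times on a sample of the $n$th increment, and to let the outcome of the bets decide whether that sample becomes $d_n$ or $e_n$. When all bets are won the gain is $L$, whereas its decoupled counterpart is typically of size $\sqrt L$. This gap allows us to absorb a term.

We need two lemmas on randomly thinned sums. Let $a_1,\dots,a_N\in L^p(\Omega;X)$. For integers $k\ge0$ put
\[
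\nu(k)=\Big\|\sum_n\eps_n\delta_n^{(k)}a_n\Big\|_p ,
\]
where the $\delta_n^{(k)}$ are independent $\{0,1\}$-valued variables of mean $2^{-k}$, independent of $(\eps_n)$ and $(a_n)$. The second estimate below is a variant of Garling's argument \cite{Ga} that $c_0$ fails the decoupling inequality.

\begin{lemma}\label{l:thin}
For $j\ge0$ and $k\ge1$ one has
\[
\nu(0)\le2^{k/\varrho}\nu(k)\qquad\text{and}\qquad\nu(j+k)\le c\Delta k^{-1/2}\nu(j).
\]
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N$ be independent and uniform on $\{-1,1\}^k$, and independent of all other variables. Splitting $\sum_n\eps_na_n$ according to the value of $\sigma_n$ gives $2^k$ sums, each of quasi-norm $\nu(k)$. This proves the first estimate.

For the second we may assume $j=0$, after replacing $a_n$ by $\delta_n^{(j)}a_n$. We apply \eqref{PW} to
\[
v_l=\sum_n\eps_na_n\,\sigma_{n,l}\,\one_{\{\sigma_{n,i}=\eta_i\text{ for all }i<l\}},\qquad l=1,\dots,k .
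\]
Write $\sum_l\eta_lv_l=\sum_n\eps_nt_na_n$ and $\sum_l\eta_l'v_l=\sum_n\eps_nt_n'a_n$. Then $t_n=k$ on $\{\sigma_n=\eta\}$. Moreover $|t_n'|\le1+M$ for all $n$, where $M=\max_{l\le k}|\sum_{i\le l}\eta_i\eta_i'|$. Using Lemma \ref{l:contr} twice, we get
\[
k\nu(k)\le c\Big\|\sum_l\eta_lv_l\Big\|_p\le c\Delta\Big\|\sum_l\eta_l'v_l\Big\|_p\le c\Delta\|1+M\|_p\,\nu(0).
\]
By the inequalities of L\'evy and Khintchine, $\|1+M\|_p\le c\sqrt k$.
\end{proof}

\begin{lemma}\label{l:L}
Let $\alpha\ge\alpha_0:=\lceil4/\varrho\rceil$ be an integer. There is an integer $L\ge1$ such that
\[
\nu(0)\le(c\Delta^2)^\alpha\nu(L)\qquad\text{and}\qquad\Big\|\sum_n\eps_n\zeta_n\delta_n^{(L)}a_n\Big\|_p\le c\alpha^{-1/2}L\,\nu(L).
\]
Here the $\zeta_n$ are independent sums of $L$ independent signs, independent of all other variables.
\end{lemma}

\begin{proof}
We may assume that $\nu(0)>0$, so that all $\nu(k)$ are positive. By Lemma \ref{l:thin} there is a positive integer $k_0\le c\Delta^2$ with $\nu(j+k_0)\le\nu(j)/2$ for all $j$. Hence $k^\alpha\nu(k)$ attains its maximum over the integers $k\ge\alpha$, say at $L$.

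We have $L<4\alpha k_0$. Indeed, otherwise $L-k_0\ge\alpha$ and $(L-k_0)^\alpha\ge\frac34L^\alpha$, while $\nu(L-k_0)\ge2\nu(L)$, which contradicts maximality. It follows that
\[
\nu(0)\le2^{\alpha/\varrho}\nu(\alpha)\le2^{\alpha/\varrho}(4k_0)^\alpha\nu(L),
\]
which is the first estimate.

Put $u=\lceil L/\alpha\rceil\le2L/\alpha$ and $t_j=2\sqrt{juL}$ for $j\ge0$. Maximality gives
\[
\nu(L+ju)\le(1+j/\alpha)^{-\alpha}\nu(L)\le(1+j/\alpha_0)^{-\alpha_0}\nu(L).
\]
By Hoeffding's inequality, $\P(|\zeta_n|>t_j)\le\min\{1,2e^{-2ju}\}\le2^{-ju}$. So the independent variables $\zeta_n\delta_n^{(L)}\one_{\{t_j<|\zeta_n|\le t_{j+1}\}}$, $n\le N$, can be realized in such a way that their moduli are at most $t_{j+1}\delta_n^{(L+ju)}$. We sum over $j$ and use Lemma \ref{l:contr}:
\begin{align*}
\Big\|\sum_n\eps_n\zeta_n\delta_n^{(L)}a_n\Big\|_p^\varrho&\le c\sum_{j\ge0}t_{j+1}^\varrho\,\nu(L+ju)^\varrho\\
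&\le c\,(uL)^{\varrho/2}\nu(L)^\varrho\sum_{j\ge0}\frac{(j+1)^{\varrho/2}}{(1+j/\alpha_0)^{\alpha_0\varrho}} .
\end{align*}
The series converges because $\alpha_0\varrho\ge4$, and $uL\le2L^2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PW}]
We realize \eqref{model} in a particular way. Let $Y_n,Y_n'$, $n\le N$, be independent and uniform on $[0,1]$, and independent of all signs. Given $\{0,1\}$-valued functions $s_n$ of the signs, put
\[
(U_n,U_n')=\begin{cases}(Y_n,Y_n')&\text{if }s_n=1,\\(Y_n',Y_n)&\text{if }s_n=0.\end{cases}
\]
Then $(U,U')$ has the law of $(Y,Y')$ and is independent of the signs. Define $d_n$ and $e_n$ by \eqref{model}. The variables
\begin{align*}
x_n&:=h_n(U_1,\dots,U_{n-1},Y_n)=s_nd_n+(1-s_n)e_n,\\
x_n'&:=h_n(U_1,\dots,U_{n-1},Y_n')=s_ne_n+(1-s_n)d_n
\end{align*}
are functions of $Y$, $Y'$ and $s_1,\dots,s_{n-1}$ only.

(1): Let $(a_n,b_n)_n$ be either $(d_n,e_n)_n$ or $(e_n,d_n)_n$. The function $\nu$ depends only on the law of $(a_n)$. Let $L$ be given by Lemma \ref{l:L}, for a value of $\alpha$ to be fixed below. Take signs $\eta_{n,l}$ and $\eta_{n,l}'$ with $n\le N$ and $l\le L$, ordered lexicographically, and put
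\[
\xi_n=\sum_{l\le L}\eta_{n,l},\qquad\zeta_n=\sum_{l\le L}\eta_{n,l}',\qquad\delta_n=\one_{\{\xi_n=L\}} .
\]
Choose $s_n=\delta_n$ in the first case and $s_n=1-\delta_n$ in the second. In both cases $x_n=\delta_na_n+(1-\delta_n)b_n$.

Since $x_n$ does not depend on the signs $\eta_{k,l}$ with $k\ge n$, we can apply \eqref{PW} with $v_{n,l}=\eps_nx_n$. Together with Lemma \ref{l:contr} this gives
\[
L\nu(L)=\Big\|\sum_n\eps_n\delta_n\xi_nx_n\Big\|_p\le c\Big\|\sum_n\eps_n\xi_nx_n\Big\|_p\le c\Delta\Big\|\sum_n\eps_n\zeta_nx_n\Big\|_p .
\]
We split $\zeta_nx_n=\zeta_n\delta_na_n+\zeta_n(1-\delta_n)b_n$. To the first part we apply Lemma \ref{l:L}, and to the second Lemma \ref{l:contr} with $|\zeta_n|\le L$. After division by $L$,
\[
\nu(L)^\varrho\le\big(c\Delta\alpha^{-1/2}\big)^\varrho\nu(L)^\varrho+(c\Delta)^\varrho\Big\|\sum_n\eps_nb_n\Big\|_p^\varrho .
\]
The constant $c$ does not depend on $\alpha$. Let $\alpha\ge\alpha_0$ be the least integer for which $(c\Delta\alpha^{-1/2})^\varrho\le\frac12$; then $\alpha$ is at most a constant times $\Delta^2$. As $\nu(L)$ is finite, the first term on the right can be absorbed. By Lemma \ref{l:L},
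\[
\Big\|\sum_n\eps_na_n\Big\|_p=\nu(0)\le(c\Delta^2)^\alpha\,c\Delta\Big\|\sum_n\eps_nb_n\Big\|_p .
\]
The two choices of $(a_n,b_n)$ give the two inequalities in (1).

(2): Now use one sign for each $n$, as in the classical proof of decoupling in \umd{} spaces \cite{Mc}, and take $s_n=(1+\eta_n)/2$. Then $d_n-e_n=\eta_n(x_n-x_n')$, and \eqref{PW} with $\eps_n=\eta_n\eta_n'$ becomes
\begin{equation}\label{swap}
\|f_N-g_N\|_p\le\Delta\Big\|\sum_n\eps_n(d_n-e_n)\Big\|_p .
\end{equation}
Apply (1) to the sequence $(d_n-e_n)$. Its decoupled tangent sequence is conditionally symmetric, so the signs $\eps_n$ can be dropped from it. With $g^{(1)}$ and $g^{(2)}$ as in the proof of Theorem \ref{t:main}, we obtain
\[
\|f_N-g_N\|_p\le\Delta B\,\|g_N^{(1)}-g_N^{(2)}\|_p\le2^{1/\varrho}\Delta B\,\|g_N\|_p .
\]
This proves (2) after enlarging $c$.

(3): For martingale differences we have $\E'g_N=0$. By Jensen's inequality, \eqref{swap} and (1),
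\[
\|f_N\|_p\le\|f_N-g_N\|_p\le\Delta(1+B)\Big\|\sum_n\eps_nd_n\Big\|_p ,
\]
and we enlarge $c$ once more.
\end{proof}

\begin{corol}\label{c:equiv}
For a quasi-Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_p(X)<\infty$ for some $p\in(0,\infty)$;
\item[(ii)] $\sup_{q\ge p}D_q(X)<\infty$ for every $p\in(0,\infty)$.
\end{enumerate}
If $X$ is a Banach space, they are also equivalent to
\begin{enumerate}
\item[(iii)] inequality \eqref{umdminus} holds for some (equivalently, all) $p\in[1,\infty)$.
\end{enumerate}
\end{corol}

\begin{proof}
Theorem \ref{t:PW}(2) and Corollary \ref{c:uniform} show that (i) implies (ii). Since $\Delta_p\le D_p$, condition (ii) implies (i) for all $p$, and hence (iii) for all $p\geq1$ by Theorem \ref{t:PW}(3). Restricting \eqref{umdminus} to Paley-Walsh martingales gives (i).
\end{proof}

For instance, van Neerven \cite[Theorem 2.1]{vN} recently constructed a space that satisfies the reverse of \eqref{umdminus} but fails \umd$^-$. By the corollary it fails \eqref{decoup}, even for Paley-Walsh martingales.

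Although $D_p(X)$ and $\Delta_p(X)$ are finite together, they can be very far apart.

\begin{example}\label{ex:exp}
For every integer $k\ge2$ there is a finite-dimensional Banach lattice $X$ with
\[
D_1(X)\ge k/3\qquad\text{and}\qquad\Delta_1(X)\le C\sqrt{\log k},
\]
where $C$ is universal. Thus for $p=1$ the bound in Theorem \ref{t:PW}(2) cannot be replaced by $e^{o(\Delta^2)}$.
\end{example}

\begin{proof}
Let $X$ consist of the real functions on the non-empty words of length at most $k$ in the alphabet $\{1,\dots,k\}$, with norm
\[
\|x\|=\max_{u_1,\dots,u_k}\sum_{n=1}^k|x(u_1,\dots,u_n)|+k^{-1}\|x\|_{\ell^1}.
\]
Then $k^{-1}\|x\|_{\ell^1}\le\|x\|\le2\|x\|_{\ell^1}$. Let the $U_n$ be uniform on the alphabet, and let $d_n$ be the unit vector at $(U_1,\dots,U_n)$. Then $\|f_k\|=k+1$. As in Proposition \ref{p:sharp} we have $\|g_k\|\le2+J$, where now $\E J=1$. Hence $D_1(X)\ge k/3$.

Next let $\phi_n=\sum_{j\le n}\eta_jv_j$ be a real Paley-Walsh martingale and put $S=(\sum_{j\le N}v_j^2)^{1/2}$. Let $s>0$ and $t>2$. On $\{S\le s\}$ we have $|\phi_n|\le2s$ at the first time that $|\phi_n|>s$. Using the supermartingales $\exp(\lambda\phi_n-\frac12\lambda^2\sum_{j\le n}v_j^2)$ from that time on, we get
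\[
\P(|\phi_N|>ts,\ S\le s)\le2e^{-(t-2)^2/2}\,\P(\phi^*>s).
\]
Take $t=2+\sqrt{2\log k}$ and integrate over $s$. By Davis's inequality \cite{Da},
\[
\E(|\phi_N|-tS)_+\le2tk^{-1}\E\phi^*\le Ctk^{-1}\E S .
\]
We apply this to each coordinate of an $X$-valued Paley-Walsh martingale $f$. If $S$ now denotes the coordinatewise square function, then
\[
\E\|f_N\|\le t\,\E\|S\|+2Ctk^{-1}\E\|S\|_{\ell^1}\le(1+2C)\,t\,\E\|S\|.
\]
Finally, $S\le\sqrt2\,\E'|g_N|$ coordinatewise by Khintchine's inequality, so that $\E\|S\|\le\sqrt2\,\E\|g_N\|$.
\end{proof}

\section{Stochastic integration}\label{s:bdg}

Let $X$ be a Banach space, $H$ a separable real Hilbert space, and $W_H$ an $H$-cylindrical Brownian motion with respect to an arbitrary filtration. We use the stochastic integral of \cite{NVW} and \cite[Section 5]{CV}. An adapted integrand $\Psi:[0,T]\times\Omega\to\mathcal L(H,X)$ defines pathwise an operator from $L^2(0,T;H)$ to $X$. We write $\gamma(\Psi)$ for its $\gamma$-radonifying norm and $\sigma(\Psi)$ for its operator norm. Thus
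\[
\sigma(\Psi)=\sup_{\|x^*\|\le1}\|\Psi^*x^*\|_{L^2(0,T;H)}\le\gamma(\Psi).
\]
Let $\kappa_p(X)$ be the least constant such that
\[
\Big\|\sup_{t\le T}\Big\|\int_0^t\Psi\,dW_H\Big\|\,\Big\|_p\le\kappa_p(X)\,\|\gamma(\Psi)\|_p
\]
for all such data and all bounded adapted finite rank step processes $\Psi$.

\begin{thm}\label{t:bdg}
A Banach space $X$ satisfies the decoupling inequality if and only if $\kappa_p(X)<\infty$ for some (equivalently, all) $p\in(0,\infty)$. In that case, for $p\in[1,\infty)$ and every $H$-strongly measurable adapted $\Psi$ with $\gamma(\Psi)\in L^p(\Omega)$,
\begin{equation}\label{bdg}
\Big\|\sup_{t\le T}\Big\|\int_0^t\Psi\,dW_H\Big\|\,\Big\|_p\le12\,\kappa_1(X)\,\|\gamma(\Psi)\|_p+36\sqrt p\,\|\sigma(\Psi)\|_p .
\end{equation}
In particular, $\kappa_p(X)\le12\kappa_1(X)+36\sqrt p$.
\end{thm}

The order $\sqrt p$ is optimal in every $X$, as a constant rank one integrand shows. It could also be derived from Corollary \ref{c:uniform} and the Kahane-Khintchine inequality, with a factor $D_1(X)$ in front of $\sqrt p$. To obtain \eqref{bdg} we change the measure directly, by Marton's argument \cite{Ma}. Adapted transport inequalities are also applied to concentration of stochastic integrals in \cite{BL}.

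We use Talagrand's transport inequality in its triangular form \cite{Ta,BKM}. Let $\Gamma$ be a standard Gaussian vector in $\R^n$, and let $\Q$ be a probability measure with finite relative entropy $h$ with respect to the law of $\Gamma$. Then there is a Borel map $\Theta:\R^n\to\R^n$, whose $i$th component depends only on the first $i$ variables, such that $\Theta(\Gamma)$ has law $\Q$ and $\E|\Theta(\Gamma)-\Gamma|^2\le2h$.

For $v=(v_1,\dots,v_N)$ with $v_n\in\mathcal L(\R^M,X)$, let $\gamma(v)$ and $\sigma(v)$ denote the $\gamma$-radonifying norm and the operator norm of $(y_n)\mapsto\sum_nv_ny_n$ on the Euclidean space $\R^{MN}$.

\begin{lemma}\label{l:conc}
Let $\Gamma_1,\dots,\Gamma_N$ be independent standard Gaussian vectors in $\R^M$. Let $f_n=\sum_{k\le n}v_k\Gamma_k$, where $v_k$ is a function of $\Gamma_1,\dots,\Gamma_{k-1}$. If $\gamma(v)\le a$ and $\sigma(v)\le b$ everywhere, then
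\[
\P\big(f^*>\kappa_1(X)a+bt\big)\le e^{-t^2/2},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the event in question and assume that $\P(A)>0$. Let $\Q$ be the conditional law of $\Gamma=(\Gamma_n)$ given $A$. Its relative entropy is $h=\log(1/\P(A))$. With $\Theta$ as above, put $\tilde\Gamma=\Theta(\Gamma)$ and $\tilde v_k=v_k(\tilde\Gamma_1,\dots,\tilde\Gamma_{k-1})$. Then
\[
\sum_{k\le n}\tilde v_k\tilde\Gamma_k=\sum_{k\le n}\tilde v_k\Gamma_k+\sum_{k\le n}\tilde v_k(\tilde\Gamma_k-\Gamma_k).
\]
Since $\tilde v_k$ is a function of $\Gamma_1,\dots,\Gamma_{k-1}$, the first sum on the right is a stochastic integral evaluated at time $n$. Its maximal function has expectation at most $\kappa_1(X)a$. The second sum has norm at most $b|\tilde\Gamma-\Gamma|$. Hence
\[
\kappa_1(X)a+bt<\E(f^*\,|\,A)\le\kappa_1(X)a+b\sqrt{2h},
\]
and so $h>t^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdg}]
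The decoupling inequality implies $\kappa_p(X)<\infty$ for all $p$ by \cite[Theorem 5.4(2)]{CV}. Conversely, Cox and Geiss \cite[Theorem 2 in the arXiv version]{CG} proved that for separable $X$ the finiteness of $\kappa_p(X)$, even for $H=\R$ and without the supremum over $t$, implies $\Delta_p(X)<\infty$. Separability is no restriction, because $\Delta_p(X)$ is attained on a separable subspace. Theorem \ref{t:PW} now gives the decoupling inequality.

To prove \eqref{bdg}, first let $\Psi$ be a bounded adapted finite rank step process, and take a partition $(t_n)_{n\le N}$ refining that of $\Psi$. The integral up to $t_n$ has the form $f_n=\sum_{k\le n}v_k\Gamma_k$. Here $v_k$ is $\F_{t_{k-1}}$-measurable, $\Gamma_k$ is an $\F_{t_k}$-measurable standard Gaussian vector independent of $\F_{t_{k-1}}$, and $\gamma(v)=\gamma(\Psi)$, $\sigma(v)=\sigma(\Psi)$. By the randomization lemma we may assume that $v_k$ is a function of $\Gamma_1,\dots,\Gamma_{k-1}$ and of a random variable independent of $\Gamma$. Conditioning on the latter makes Lemma \ref{l:conc} applicable.

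Define the predictable non-decreasing sequence
\[
V_n=\max\big\{2\kappa_1(X)\,\gamma(v_1,\dots,v_n),\ 6\sqrt p\,\sigma(v_1,\dots,v_n)\big\}.
\]
For $\lambda>0$ let $\tau=\inf\{n:\|f_n\|>\lambda\}$ and $\hat v_n=\one_{\{\tau<n\}}\one_{\{V_n\le\lambda\}}v_n$. Then $\gamma(\hat v)\le\lambda/(2\kappa_1(X))$ and $\sigma(\hat v)\le\lambda/(6\sqrt p)$. On the event $\{f^*>3\lambda,\ \max\{V_N,d^*\}\le\lambda\}$ we have $\|f_\tau\|\le2\lambda$, and hence $\hat f^*>\lambda$. We apply Lemma \ref{l:conc} with $t=3\sqrt p$, conditionally on the past at time $\tau$, to get
\[
\P\big(f^*>3\lambda,\ \max\{V_N,d^*\}\le\lambda\big)\le e^{-9p/2}\,\P(f^*>\lambda).
\]
Since $3^pe^{-9p/2}\le\frac12$ and $f^*\in L^p$, integration over $\lambda$ yields
\[
\|f^*\|_p\le6\big(\|V_N\|_p+\|d^*\|_p\big)\le12\kappa_1(X)\|\gamma(\Psi)\|_p+36\sqrt p\,\|\sigma(\Psi)\|_p+6\|d^*\|_p .
\]
Now let the mesh of the partition tend to zero. By path continuity and dominated convergence, $\|d^*\|_p\to0$ and $\|f^*\|_p$ tends to the left-hand side of \eqref{bdg}.

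A general $\Psi$ is a limit of such step processes in $L^p(\Omega;\gamma(L^2(0,T;H),X))$, and the integrals converge in $L^p(\Omega;C([0,T];X))$; see the proof of \cite[Theorem 5.4]{CV}. Since $\sigma\le\gamma$, inequality \eqref{bdg} passes to the limit.
\end{proof}

\end{document}
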